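# Mean field games have equilibria with a Markov state process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacker proved that a broad class of mean field games, with degenerate and controlled volatility, have equilibria in feedback form. He pointed out that their state processes need not be Markov. We prove that, under the same hypotheses, there is an equilibrium whose state process is Markov, and that every equilibrium flow is realized by one. An example shows that the strong Markov property, in the usual sense, cannot be required. The proof rests on a new Markov selection theorem that preserves all one-dimensional marginals. That theorem also gives Markov versions of the superposition principle and of the Brunick–Shreve mimicking theorem, and Kellerer's theorem in every dimension.

## 1. Introduction

Throughout, a process $X$ is *Markov* if
$$
\mathbb E[h(X_u)\mid X_r,\ r\le s]=\mathbb E[h(X_u)\mid X_s]\quad\text{a.s.}\tag{1}
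$$
for **all** $s<u$ and all bounded Borel $h$.

### 1.1 The game

We use the setting of Lacker [12]. Fix $T>0$ and $p\ge1$, and let $\mathcal C=C([0,T];\mathbb R^d)$. Write $\mathcal P^p$ for the $p$-Wasserstein space and $|\nu|_p=(\int|x|^p\,d\nu)^{1/p}$. The data are an initial law $\lambda$, a closed subset $A$ of a Euclidean space, and functions
$$
(b,\sigma,f):[0,T]\times\mathbb R^d\times\mathcal P^p(\mathbb R^d)\times A\to\mathbb R^d\times\mathbb R^{d\times m}\times\mathbb R,\qquad g:\mathbb R^d\times\mathcal P^p(\mathbb R^d)\to\mathbb R .
$$
Lacker's hypotheses are the following.

**(A)** The data are Borel in $t$ and continuous in $(x,\nu,a)$. There are exponents $p'>p\ge1\vee p_\sigma$ with $p_\sigma\in[0,2]$, and constants $c_1,c_2,c_3>0$, such that $\lambda\in\mathcal P^{p'}(\mathbb R^d)$, the functions $b,\sigma$ are $c_1$-Lipschitz in $x$, and
$$
|b|\le c_1(1+|x|+|\nu|_p+|a|),\qquad |\sigma\sigma^\top|\le c_1(1+|x|^{p_\sigma}+|\nu|_p^{p_\sigma}+|a|^{p_\sigma}),
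$$
$$
|g|\le c_2(1+|x|^p+|\nu|_p^p),
$$
$$
-c_2(1+|x|^p+|\nu|_p^p+|a|^{p'})\le f\le c_2(1+|x|^p+|\nu|_p^p)-c_3|a|^{p'}.
$$

**(Convex)** For each $(t,x,\nu)$ the following set is convex:
$$\{(b(t,x,\nu,a),\ \sigma\sigma^\top(t,x,\nu,a),\ z):a\in A,\ z\le f(t,x,\nu,a)\}.$$

Let $\mu\in\mathcal P^p(\mathcal C)$, and call its family of marginals $(\mu_t)$ its *flow*. A *control for $\mu$* is a pair $(X,\Lambda)$ on some filtered probability space with the following properties:

- $X$ is continuous and adapted, and $X_0\sim\lambda$.
- $\Lambda$ is progressive and $\mathcal P(A)$-valued, and $\mathbb E\int_0^T\!\int_A|a|^p\Lambda_t(da)\,dt<\infty$.
- For every $\varphi\in C_c^\infty(\mathbb R^d)$, the following process is a martingale:
$$
\varphi(X_t)-\int_0^t\!\!\int_A\Big(b\cdot\nabla\varphi+\tfrac12\operatorname{tr}(\sigma\sigma^\top\nabla^2\varphi)\Big)(s,X_s,\mu_s,a)\,\Lambda_s(da)\,ds .
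$$

Its reward is
$$
J=\mathbb E\Big[\int_0^T\!\!\int_A f(t,X_t,\mu_t,a)\,\Lambda_t(da)\,dt+g(X_T,\mu_T)\Big].
$$
The control is an *equilibrium* if it maximizes $J$ among all controls for $\mu$ and $\operatorname{Law}(X)=\mu$. It has *feedback* $q$ if $\Lambda_t=q(t,X_t)$ for a Borel map $q:[0,T]\times\mathbb R^d\to\mathcal P(A)$. The feedback is *strict* if $q=\delta_{\hat\alpha}$ for a Borel $A$-valued function $\hat\alpha$. Controls and rewards depend on $\mu$ only through its flow.

### 1.2 Previously known results

The main theorem of [12] (Theorem 2.1, obtained from Corollary 3.8) gives an equilibrium with strict feedback under (A) and (Convex). Under (A) alone, that corollary gives an equilibrium with a possibly non-strict feedback. These equilibria are called Markovian because of the form of the control. As [12, Remark 3.9] explains, the state need not be a Markov process, because the closed-loop martingale problem may be ill-posed.

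Later existence theorems enlarge the class of data in other directions; see for example Horst and Sato [9]. I know of none that produces a Markov state under (A).

The difficulty is to obtain the Markov property while keeping the marginals. Krylov's selection method [17, Chapter 12] produces Markov optimal processes [6], but it can change the marginals and so destroy the fixed point. The mimicking theorems of Gyöngy [8] and of Brunick and Shreve [5] keep the marginals but do not give the Markov property, as [5] notes explicitly. The results known to me that achieve both need further structure:

- Beznea, Cîmpean and Röckner [2] obtain Markov superposition solutions under a restricted uniqueness hypothesis, and right processes under additional assumptions.
- Athreya, Borkar and Gadhiwala [1] construct Markov mimics under semigroup hypotheses, or by minimizing entropy relative to a Markov reference law.
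- Kellerer [11] and Boubel and Juillet [3, 4] work on the real line, where suitable classes of Markov kernels are closed under limits. The higher-dimensional problems are raised in [3, 4].
- Pammer, Robinson and Schachermayer [13] treat martingales in $\mathbb R^d$ after Gaussian regularization of the marginals.
- Pitcho obtains Markov modifications of path measures under a regularity hypothesis [14], and treats vector fields that are singular on a countable set of times [15].

### 1.3 New results

**Theorem 1.** *Assume (A).*

1. *There is an equilibrium with feedback whose state $X$ is a Markov process.*
2. *If (Convex) also holds, the feedback can be taken strict. That is, there are a Borel function $\hat\alpha$ and a weak solution of*
$$
dX_t=b(t,X_t,\mu_t,\hat\alpha(t,X_t))\,dt+\sigma(t,X_t,\mu_t,\hat\alpha(t,X_t))\,dW_t,\qquad X_0\sim\lambda,
$$
*such that $\mu=\operatorname{Law}(X)\in\mathcal P^p(\mathcal C)$, the control $\hat\alpha(t,X_t)$ is optimal among all controls for $\mu$, and $X$ is a Markov process.*
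3. *In parts 1 and 2, the flow can be taken to be that of any given equilibrium. If the given equilibrium has feedback $q$, there is an equilibrium with Markov state, the same flow and the same feedback $q$.*

Part 2 has exactly the hypotheses of [12, Theorem 2.1] and a stronger conclusion. Proposition 9 shows that the added conclusion is not automatic. It also shows that the theorem becomes false if the past in (1) is replaced by its right-continuous version.

We deduce Theorem 1 from a statement that requires no continuity, ellipticity or uniqueness. Let $\beta$ and $c$ be Borel functions on $[0,T]\times\mathbb R^d$, with values in $\mathbb R^d$ and in the symmetric positive semidefinite matrices respectively. Put
$$L_t\varphi=\beta(t,\cdot)\cdot\nabla\varphi+\tfrac12\operatorname{tr}(c(t,\cdot)\nabla^2\varphi).$$
A law on $\mathcal C$ *solves the martingale problem* if $\varphi(X_t)-\int_0^tL_s\varphi(X_s)\,ds$ is a martingale in the natural filtration for every $\varphi\in C_c^\infty(\mathbb R^d)$.

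**Theorem 2.** *Suppose the martingale problem has a solution with marginals $(\mu_t)$, and*
$$
\int_0^T\!\!\int\big(|\beta|+\operatorname{tr}c\big)\,d\mu_t\,dt<\infty.\tag{2}
$$
*Then it has a Markov solution with the same marginals.*

Theorem 2 follows from the abstract selection theorem of Section 2. Section 5 gives further consequences.

Two ingredients of the proof are borrowed. The operation of making a process Markov at a single time is used in [1, 3, 14]; in [1] it is traced to earlier work of Borkar. Passing to a minimal compact set that is stable under a separately continuous operation is the device of the Ellis–Numakura lemma [7]. The new steps are a finite procedure that makes a process approximately Markov at all times simultaneously, and the proof that such processes are dense in a minimal set.

## 2. Markov selection with prescribed marginals

Let $I\subset\mathbb R$ be nonempty and compact. Let $E$ be a Polish space with a compatible metric $\rho\le1$, and let $(\mu_t)_{t\in I}$ be probability measures on $E$. Let $X$ be the coordinate process on $E^I$, and put
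$$
\mathcal F_s=\sigma(X_r:r\le s),\qquad \mathcal F_{[t,s]}=\sigma(X_r:t\le r\le s),\qquad \mathcal F_{\ge t}=\sigma(X_r:r\ge t).
$$

Let $\Pi$ be the set of laws on the product $\sigma$-field with marginals $(\mu_t)$. Give it the topology of weak convergence of finite-dimensional distributions. For finite $F\subset I$, the set of couplings of $(\mu_t)_{t\in F}$ is compact. Kolmogorov's extension theorem identifies $\Pi$ with a closed subset of the product of these sets. Hence $\Pi$ is compact Hausdorff.

For $P,Q\in\Pi$ and $t\in I$, the *concatenation* $R=P\otimes_tQ\in\Pi$ agrees with $P$ on $\mathcal F_t$, agrees with $Q$ on $\mathcal F_{\ge t}$, and makes these two $\sigma$-fields conditionally independent given $X_t$. It is constructed by gluing finite-dimensional distributions over the common marginal $\mu_t$ and applying Kolmogorov's theorem.

Explicitly, let $G$ be bounded and $\mathcal F_t$-measurable, and let $H$ be bounded and $\mathcal F_{\ge t}$-measurable. Write $\bar G(X_t)=\mathbb E^P[G\mid X_t]$ and $\bar H(X_t)=\mathbb E^Q[H\mid X_t]$. Then
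$$
\mathbb E^R[GH]=\mathbb E^P[G\,\bar H(X_t)]=\mathbb E^Q[\bar G(X_t)\,H].\tag{3}
$$
Call $S\subset\Pi$ *stable* if $P\otimes_tQ\in S$ for all $P,Q\in S$ and $t\in I$.

**Theorem 3.** *Let $K\subset\Pi$ be nonempty, closed and stable, and suppose that*
$$
\lim_{\delta\downarrow0}\ \sup_{P\in K}\ \sup_{|s-t|\le\delta}\mathbb E^P\rho(X_s,X_t)=0.\tag{4}
$$
*Then $K$ contains a Markov law.*

Fix such a $K$ for the rest of this section, and a countable dense set $I_0\subset I$. Condition (4) has two immediate consequences.

First, a law in $K$ is determined by its restriction to $E^{I_0}$. Thus $K$ is compact and metrizable.

Second, for bounded Lipschitz $G:E^k\to\mathbb R$, the map
$$
(r_1,\dots,r_k,P)\longmapsto\mathbb E^PG(X_{r_1},\dots,X_{r_k})\tag{5}
$$
is jointly continuous on $I^k\times K$. Indeed, it is continuous in $P$, and it is continuous in the times uniformly in $P$.

### 2.1 Concatenation

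**Lemma 4.**

(a) *The map $(P,Q)\mapsto P\otimes_tQ$ is continuous in each variable separately.*

(b) *Let $R=P\otimes_tQ$ and $s\ge t$. If $H$ is $\mathcal F_{\ge t}$-measurable and $Q$-integrable, then*
$$\mathbb E^R[H\mid\mathcal F_s]=\mathbb E^Q[H\mid\mathcal F_{[t,s]}]\qquad R\text{-a.s.}$$

*Proof.* (a) The expectations of products $\prod_i h_i(X_{r_i})$ with $h_i\in C_b(E)$ are continuous on the compact space $\Pi$ and separate its points. They therefore generate its topology. Write such a product as $GH$, as in (3).

Fix $Q$, and hence $\bar H$. For $k\in C_b(E)$ and every $P\in\Pi$,
$$
\big|\mathbb E^P[G\,\bar H(X_t)]-\mathbb E^P[G\,k(X_t)]\big|\le\|G\|_\infty\|\bar H-k\|_{L^1(\mu_t)}.
$$
Since $C_b(E)$ is dense in $L^1(\mu_t)$, the map $P\mapsto\mathbb E^{P\otimes_tQ}[GH]$ is a uniform limit of continuous maps. Continuity in $Q$ follows in the same way from the last expression in (3).

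(b) By truncation we may assume that $H$ is bounded. Put $H'=\mathbb E^Q[H\mid\mathcal F_{[t,s]}]$. Let $G$ and $G'$ be bounded and measurable for $\mathcal F_t$ and $\mathcal F_{[t,s]}$ respectively. By (3),
$$
\mathbb E^R[GG'H]=\mathbb E^Q[\bar G(X_t)G'H]=\mathbb E^Q[\bar G(X_t)G'H']=\mathbb E^R[GG'H'].
$$
The products $GG'$ generate $\mathcal F_s$, so the monotone class theorem finishes the proof. ∎

### 2.2 Measuring the failure of the Markov property

A *test* is a pair $\tau=(u,h)$ with $u\in I$ and $h:E\to\mathbb R$ bounded and Borel. For $s\in I$ and $P\in K$, define
$$
U_\tau(s,P)=\big\|\mathbb E^P[h(X_u)\mid\mathcal F_{s\wedge u}]\big\|_{L^2(P)}^2,\qquad
V_\tau(s,P)=\big\|\mathbb E^P[h(X_u)\mid X_{s\wedge u}]\big\|_{L^2(P)}^2 .
$$
The *defect* is $D_\tau=U_\tau-V_\tau$. By orthogonality, it is the squared $L^2(P)$ distance between the two conditional expectations. For $s\ge u$, both $U_\tau$ and $V_\tau$ equal $\int h^2\,d\mu_u$, and the defect vanishes.

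**Lemma 5.** *Let $\tau$ be a test.*

(a) *$U_\tau$ and $V_\tau$ are lower semicontinuous on $I\times K$.*

(b) *For each $P\in K$, the function $s\mapsto U_\tau(s,P)$ is nondecreasing and left-continuous.*

(c) *For each $\varepsilon>0$, the set $\{P\in K:D_\tau(s,P)\le\varepsilon\text{ for all }s\in I\}$ is a $G_\delta$ subset of $K$.*

*Proof.* (a) We have
$$
U_\tau(s,P)=\sup\ \mathbb E^P[2h(X_u)Z-Z^2],\qquad Z=G(X_{r_1\wedge s\wedge u},\dots,X_{r_k\wedge s\wedge u}),
$$
where the supremum is over $k\ge1$, $r_1,\dots,r_k\in I$ and bounded Lipschitz $G$. This holds because such $Z$ are dense in $L^2(\mathcal F_{s\wedge u},P)$. The same formula holds for $V_\tau$ with $Z=G(X_{s\wedge u})$.

Each expectation in these formulas is jointly continuous in $(s,P)$. For Lipschitz $h$ this follows from (5). For general $h$, approximate $h$ in $L^1(\mu_u)$ by bounded Lipschitz functions; the resulting error is uniform in $(s,P)$. A supremum of continuous functions is lower semicontinuous.

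(b) Monotonicity is Jensen's inequality. Suppose $s_n\uparrow s\le u$ in $I$. By (4), $X_{s_n}\to X_s$ in probability. So $\mathcal F_s$ and $\bigvee_n\mathcal F_{s_n}$ agree up to $P$-null sets, and $L^2$ martingale convergence gives $U_\tau(s_n,P)\to U_\tau(s,P)$. For $s\ge u$ the function is constant.

(c) In $I\times K$,
$$
\{D_\tau>\varepsilon\}=\bigcup_{y\in\mathbb Q}\{U_\tau>y+\varepsilon\}\cap\{V_\tau\le y\}.
$$
By (a), each term is the intersection of an open set and a closed set in a compact metrizable space. Hence $\{D_\tau>\varepsilon\}$ is $\sigma$-compact, and so is its projection to $K$. The set in (c) is the complement of this projection. ∎

Next we record how concatenation affects the defect. Given $t\in I$, $Q\in K$ and a test $\tau=(u,h)$, define the test
$$
\tau^{t,Q}=\begin{cases}\tau,&u\le t,\\ (t,h'),&u>t,\end{cases}
$$
where $h'$ is a bounded Borel function with $h'(X_t)=\mathbb E^Q[h(X_u)\mid X_t]$.

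**Lemma 6.** *Let $P,Q\in K$ and $R=P\otimes_tQ$.*

(a) *For $s\le t$, $D_\tau(s,R)=D_{\tau^{t,Q}}(s,P)$. In particular, $D_\tau(t,R)=0$.*

(b) *For $s\ge t$, $V_\tau(s,R)=V_\tau(s,Q)$ and $D_\tau(s,R)\le D_\tau(s,Q)$.*

*Proof.* (a) If $u\le t$, use that $R=P$ on $\mathcal F_t$. If $u>t$, Lemma 4(b) gives $\mathbb E^R[h(X_u)\mid\mathcal F_t]=h'(X_t)$. Condition this identity on $\mathcal F_s$ and on $X_s$, and again use that $R=P$ on $\mathcal F_t$. The last assertion holds because the time of the test $\tau^{t,Q}$ is at most $t$.

(b) The case $s\ge u$ is trivial, so let $t\le s<u$. The pair $(X_s,X_u)$ has the same law under $R$ and $Q$, which gives the equality for $V_\tau$. By Lemma 4(b), and since $R=Q$ on $\mathcal F_{\ge t}$,
$$
U_\tau(s,R)=\big\|\mathbb E^Q[h(X_u)\mid\mathcal F_{[t,s]}]\big\|_{L^2(Q)}^2\le U_\tau(s,Q).\qquad∎
$$

### 2.3 Making the defect small at all times

For $S\subset K$, a finite set $\mathcal T$ of tests and $\varepsilon>0$, put
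$$
S(\mathcal T,\varepsilon)=\{P\in S:\ D_\tau(s,P)\le\varepsilon\text{ for all }\tau\in\mathcal T\text{ and all }s\in I\}.
$$

**Lemma 7.** *If $S\subset K$ is nonempty and stable, then $S(\mathcal T,\varepsilon)\ne\emptyset$.*

*Proof.* Let $U,V,D$ be the sums of $U_\tau,V_\tau,D_\tau$ over $\tau\in\mathcal T$. For $P\in S$, let
$$B(P)=\{s\in I:D(s,P)\ge\varepsilon\}.$$
It suffices to find $P\in S$ with $B(P)=\emptyset$.

If $B(P)$ is nonempty, it has a largest element. Indeed, let $s_n\in B(P)$ increase to $t=\sup B(P)\in I$. By Lemma 5(a) and (b),
$$
V(t,P)\le\liminf_nV(s_n,P)\le\lim_nU(s_n,P)-\varepsilon=U(t,P)-\varepsilon,
$$
so $t\in B(P)$.

Start from any $P_0\in S$. As long as $B(P_n)\neq\emptyset$, set
$$
t_n=\max B(P_n),\qquad P_{n+1}=P_n\otimes_{t_n}P_n\in S.
$$
By Lemma 6, $D(t_n,P_{n+1})=0$, and $D(s,P_{n+1})\le D(s,P_n)<\varepsilon$ for $s>t_n$. So if the procedure continues, then $t_{n+1}<t_n$. In that case Lemmas 5(b) and 6 give
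$$
U(t_{n+1},P_{n+1})\le U(t_n,P_{n+1})=V(t_n,P_{n+1})=V(t_n,P_n)\le U(t_n,P_n)-\varepsilon .
$$
Since $U$ is finite and nonnegative, the procedure stops after finitely many steps. ∎

We cannot simply pass to a limit in Lemma 7, because the Markov property is not closed under weak convergence. The next lemma replaces that step.

### 2.4 Density in a minimal set

By compactness, the intersection of a chain of nonempty closed stable subsets of $K$ is nonempty, closed and stable. By Zorn's lemma, $K$ has a *minimal* nonempty closed stable subset. Fix one and call it $S$.

**Lemma 8.** *Every set $S(\mathcal T,\varepsilon)$ is dense in $S$.*

*Proof.* Let
$$
S^*=\bigcap_{\mathcal T,\varepsilon}\overline{S(\mathcal T,\varepsilon)}\subset S,
$$
where the intersection is over all finite sets of tests and all $\varepsilon>0$. We have
$$S(\mathcal T_1\cup\mathcal T_2,\varepsilon_1\wedge\varepsilon_2)\subset S(\mathcal T_1,\varepsilon_1)\cap S(\mathcal T_2,\varepsilon_2).$$
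So Lemma 7 and compactness show that the closed set $S^*$ is nonempty. We claim that it is stable. Minimality then gives $S^*=S$, which is the assertion of the lemma.

Let $P,Q\in S^*$ and $t\in I$. Fix $\mathcal T$, $\varepsilon$ and an open neighbourhood $O$ of $P\otimes_tQ$.

Since $Q\in\overline{S(\mathcal T,\varepsilon)}$, Lemma 4(a) provides $Q'\in S(\mathcal T,\varepsilon)$ with $P\otimes_tQ'\in O$.

With $Q'$ now fixed, let $\mathcal T'=\{\tau^{t,Q'}:\tau\in\mathcal T\}$. Since $P\in\overline{S(\mathcal T',\varepsilon)}$, Lemma 4(a) provides $P'\in S(\mathcal T',\varepsilon)$ with $R:=P'\otimes_tQ'\in O$.

The law $R$ lies in $S$, because $S$ is stable. For $\tau\in\mathcal T$, Lemma 6 gives
$$
D_\tau(s,R)=D_{\tau^{t,Q'}}(s,P')\le\varepsilon\quad(s\le t),\qquad D_\tau(s,R)\le D_\tau(s,Q')\le\varepsilon\quad(s\ge t).
$$
Hence $R\in O\cap S(\mathcal T,\varepsilon)$. As $O$, $\mathcal T$ and $\varepsilon$ were arbitrary, $P\otimes_tQ\in S^*$. ∎

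**Proof of Theorem 3.** Let $\mathcal H$ be a countable family of bounded Lipschitz functions that separates probability measures on $E$. By Lemmas 5(c) and 8, each of the countably many sets
$$
S(\{(u,h)\},1/n),\qquad u\in I_0,\ h\in\mathcal H,\ n\ge1,
$$
is a dense $G_\delta$ subset of the compact metrizable space $S$. By Baire's theorem they have a common point $P$.

Under $P$, identity (1) holds for all $u\in I_0$, all $h\in\mathcal H$ and all $s<u$. Given arbitrary $s<u$ in $I$, choose $u_n\in I_0$ with $u_n>s$ and $u_n\to u$. By (4), $h(X_{u_n})\to h(X_u)$ in $L^1(P)$. So (1) holds for $s,u$ and every $h\in\mathcal H$. Since $\mathcal H$ is countable and separating, the regular conditional laws of $X_u$ given $\mathcal F_s$ and given $X_s$ agree almost surely. Thus $P$ is Markov. ∎

## 3. Proof of Theorem 2

Let $K_0\subset\mathcal P(\mathcal C)$ be the set of solutions of the martingale problem with marginals $(\mu_t)$. It is nonempty by hypothesis.

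**Tightness.** Let $P\in K_0$. By (2) and the usual localization,
$$M_t=X_t-X_0-\int_0^t\beta(s,X_s)\,ds$$
is a continuous local martingale with quadratic covariation $\int_0^tc(s,X_s)\,ds$. Let $\chi_N$ be the indicator of $\{|\beta|+\operatorname{tr}c\le N\}$, and put
$$
Y^N_t=X_0+\int_0^t(\chi_N\beta)(s,X_s)\,ds+\int_0^t\chi_N(s,X_s)\,dM_s .
$$
The Burkholder–Davis–Gundy inequality gives $\mathbb E^P|Y^N_t-Y^N_s|^4\le C_N|t-s|^2$, with $C_N$ independent of $P$. Since $Y_0^N\sim\mu_0$, Kolmogorov's criterion shows that, for each $N$, the laws of $Y^N$ are tight as $P$ ranges over $K_0$.

By Doob's inequality,
$$
\mathbb E^P\sup_t|X_t-Y^N_t|\le\eta_N+2\sqrt{\eta_N},\qquad \eta_N=\int_0^T\!\!\int(1-\chi_N)(|\beta|+\operatorname{tr}c)\,d\mu_t\,dt .
$$
The number $\eta_N$ does not depend on $P$, and it tends to $0$ by (2). Consequently
$$
\lim_{\delta\downarrow0}\ \sup_{P\in K_0}\mathbb E^P\Big[1\wedge\sup_{|s-t|\le\delta}|X_t-X_s|\Big]=0.\tag{6}
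$$
Since the initial law is fixed, $K_0$ is tight.

**Closedness.** The set of laws on $\mathcal C$ with marginals $(\mu_t)$ is weakly closed. Fix $\varphi\in C_c^\infty(\mathbb R^d)$, put $\ell(t,x)=L_t\varphi(x)$, and for $r<s$ let
$$
N_{r,s}=\varphi(X_s)-\varphi(X_r)-\int_r^s\ell(v,X_v)\,dv .
$$
Let $G$ be a bounded continuous $\mathcal F_r$-measurable function on $\mathcal C$.

By (2), $\ell\in L^1(\mu_t(dx)\,dt)$. Replacing $\ell$ by a bounded continuous function $\ell'$ changes $\mathbb E^P[GN_{r,s}]$ by at most $\|G\|_\infty\|\ell-\ell'\|_{L^1(\mu_t(dx)dt)}$, uniformly over laws $P$ with marginals $(\mu_t)$. So $P\mapsto\mathbb E^P[GN_{r,s}]$ is continuous on that set of laws. The set $K_0$ is the common zero set of these maps. It is therefore closed, and hence compact.

**Stability.** Let $P,Q\in K_0$ and $t\in[0,T]$. Their concatenation $R$ is realized on $\mathcal C$ as follows. Draw $x\sim\mu_t$. Then draw, independently, a path on $[0,t]$ from $P(\cdot\mid X_t=x)$ and a path on $[t,T]$ from $Q(\cdot\mid X_t=x)$, and join them. The Borel $\sigma$-field of $\mathcal C$ is generated by the coordinates, so Lemma 4(b) applies to $R$.

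For $r<s\le t$ we have $\mathbb E^R[N_{r,s}\mid\mathcal F_r]=0$, because $R=P$ on $\mathcal F_t$. For $t\le r<s$,
$$
\mathbb E^R[N_{r,s}\mid\mathcal F_r]=\mathbb E^Q[N_{r,s}\mid\mathcal F_{[t,r]}]=0 .
$$
For $r<t<s$, write $N_{r,s}=N_{r,t}+N_{t,s}$ and use the tower property. Thus $R\in K_0$.

**Conclusion.** Take $I=[0,T]$, $E=\mathbb R^d$ and $\rho(x,y)=1\wedge|x-y|$. The natural map $K_0\to\Pi$ is continuous and respects concatenation. Its image is therefore nonempty, compact and stable, and it satisfies (4) by (6). By Theorem 3, the image contains a Markov law. The Markov property depends only on finite-dimensional distributions, so the corresponding element of $K_0$ is Markov. ∎

## 4. Equilibria

### 4.1 Proof of Theorem 1

We use three results of [12], all valid under (A).

- **(L1)** [12, Theorem 3.6] An equilibrium exists.
- **(L2)** [12, Theorem 3.7] For every control for $\mu$, there is a control for $\mu$ that has a feedback, the same state marginals, and at least the same reward. Under (Convex), the feedback can be taken strict.
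- **(L3)** [12, Lemma 4.3] Every control for $\mu\in\mathcal P^p(\mathcal C)$ satisfies $\mathbb E\sup_t|X_t|^p<\infty$.

Take any equilibrium; one exists by (L1). Let $(\mu_t)$ be its flow. By (L2) and (L3), there is an equilibrium $(X,\Lambda)$ with the same flow and with a feedback $q$, which can be taken strict under (Convex). For the last assertion of part 3, skip this step and use the given feedback.

Define
$$
\beta(t,x)=\int_Ab(t,x,\mu_t,a)\,q(t,x)(da),\qquad c(t,x)=\int_A\sigma\sigma^\top(t,x,\mu_t,a)\,q(t,x)(da).
$$
We have $\sup_t|\mu_t|_p<\infty$, and
$$
\int_0^T\!\!\int\!\!\int_A|a|^p\,q(t,x)(da)\,\mu_t(dx)\,dt=\mathbb E\int_0^T\!\!\int_A|a|^p\,\Lambda_t(da)\,dt<\infty.\tag{7}
$$
Since $p\ge1\vee p_\sigma$, the growth bounds in (A) show that the integrals defining $\beta$ and $c$ converge absolutely outside a $\mu_t(dx)\,dt$-null Borel set. Set $\beta=0$ and $c=0$ on that set. The same bounds give (2).

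The law of $X$ solves the martingale problem for $(\beta,c)$. By Theorem 2, there is a Markov solution $X'$ with marginals $(\mu_t)$. Put $\Lambda'_t=q(t,X'_t)$.

The pair $(X',\Lambda')$ has the required initial law and martingale property. It satisfies the moment condition because the left side of (7) depends only on $q$ and the flow. So it is a control for this flow, and $\operatorname{Law}(X')\in\mathcal P^p(\mathcal C)$ by (L3).

The upper bounds in (A) justify Fubini's theorem for the rewards. It shows that both $(X,\Lambda)$ and $(X',\Lambda')$ have reward
$$
\int_0^T\!\!\int\!\!\int_Af(t,x,\mu_t,a)\,q(t,x)(da)\,\mu_t(dx)\,dt+\int g(x,\mu_T)\,\mu_T(dx).
$$
Thus $(X',\Lambda')$ is optimal. Since $\operatorname{Law}(X')$ has flow $(\mu_t)$, it is an equilibrium.

Finally, if $q=\delta_{\hat\alpha}$, the standard passage from martingale problems to weak solutions [10, Proposition 5.4.6] provides an $m$-dimensional Brownian motion, on an extension of the probability space, for which the equation in part 2 holds. This does not change the law of $X'$. ∎

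**Remark.** Hypothesis (A) served only to supply a feedback equilibrium and its integrability. The replacement of $X$ by $X'$ keeps the state–action law $\mu_t(dx)\,q(t,x)(da)$ at every time. It therefore applies to any feedback equilibrium with Borel closed-loop coefficients satisfying (2), in any game whose interaction, admissibility conditions and reward depend only on these laws. This includes discontinuous data, local couplings and interaction through the controls.

### 4.2 Sharpness

**Proposition 9.** *There is a game satisfying (A) and (Convex) with the following properties.*

1. *It has a continuum of equilibrium laws, all with the same flow and the same strict feedback. Exactly one of them is Markov.*
2. *No equilibrium state is Markov with respect to the filtration $(\mathcal F_{t+})$. In particular, none is strong Markov with respect to a right-continuous filtration.*

*Proof.* Take $d=1$, $T=2$, $A=[-1,1]$ and $\lambda=\frac12(\delta_{-1}+\delta_1)$. Let $b=a$, $\sigma=0$, $g=0$ and
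$$
f(t,x,\nu,a)=-\big(|x|-|1-t|\big)^2-x\int y\,\nu(dy).
$$
Then (A) holds with $p=2$, $p'=3$ and $p_\sigma=0$, and (Convex) holds as well.

Let $(X,\Lambda)$ be an equilibrium and put $m_t=\mathbb EX_t$. Reflecting both the state and the action gives another control, whose reward is larger by $2\int_0^2m_t^2\,dt$. Since $m$ is continuous, optimality forces $m\equiv0$.

The reward of a control with state $Y$ is then $-\mathbb E\int_0^2(|Y_t|-|1-t|)^2\,dt$. Its maximum is $0$, attained by $Y_t=Y_0(1-t)$. Hence $|X_t|=|1-t|$ for all $t$, almost surely. By continuity,
$$
X_t=\xi_1(1-t)\quad(t\le1),\qquad X_t=\xi_2(t-1)\quad(t\ge1),
$$
where $\xi_1,\xi_2\in\{-1,1\}$ both have mean zero.

Conversely, every joint law of two such signs gives an equilibrium, with feedback $\hat\alpha(t,x)=\operatorname{sgn}(x)\operatorname{sgn}(t-1)$. Since $X_1=0$, the process is Markov exactly when $\xi_1$ and $\xi_2$ are independent. This proves part 1.

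In every equilibrium, $\xi_2$ is $\mathcal F_{1+}$-measurable. So $\mathbb E[X_2\mid\mathcal F_{1+}]=\xi_2$, whereas $\mathbb E[X_2\mid X_1]=0$. This proves part 2. ∎

We make no claim about the intermediate property of being Markov at stopping times of the unaugmented natural filtration.

## 5. Further consequences

**Corollary 10.**

(a) *(Markov superposition principle.) Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on $\mathbb R^d$ that satisfies (2) and solves $\partial_t\mu_t=L_t^*\mu_t$ in distributions. Then the martingale problem has a Markov solution with marginals $(\mu_t)$.*

(b) *(Markov mimicking.) Let $dY_t=b_t\,dt+\sigma_t\,dW_t$ be an Itô process in $\mathbb R^d$ with $\mathbb E\int_0^T(|b_t|+|\sigma_t\sigma_t^\top|)\,dt<\infty$. Then there is a Markov process with the same one-dimensional marginals that solves the martingale problem for Borel coefficients satisfying*
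$$\beta(t,Y_t)=\mathbb E[b_t\mid Y_t],\qquad c(t,Y_t)=\mathbb E[\sigma_t\sigma_t^\top\mid Y_t]\qquad\text{for a.e. }t.$$

*Proof.* With the word "Markov" removed, (a) is [18, Theorem 2.5] and (b) is [5, Corollary 3.7]. In (b), condition (2) follows from Jensen's inequality. Now apply Theorem 2. ∎

In (a), take $c=0$ and let $\beta$ be the minimal velocity field of a finite-energy curve in $\mathcal P^2(\mathbb R^d)$. This extends the existence of Markov minimal Lagrangian representatives from $d=1$ [4] to all dimensions.

The next result is Kellerer's theorem [11] when $d=1$. For $d\ge2$ it answers a question stated in [3, §6.5]. Write $\mu\preceq\nu$ for the convex order.

**Corollary 11.** *Let $(\mu_t)_{t\in[0,T]}$ be probability measures on $\mathbb R^d$ with finite first moments, such that $\mu_s\preceq\mu_t$ for $s\le t$. Then there is a martingale with marginals $(\mu_t)$ that is Markov in the sense of (1).*

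The non-existence result in $\mathbb R^4$ of [13] uses natural filtrations enlarged to satisfy the usual conditions. It thus concerns the stronger property that also fails in Proposition 9.

*Proof.* We use Strassen's theorem [16]: finitely many integrable laws on $\mathbb R^d$ that increase in convex order are the marginals of a martingale.

*Step 1: an estimate.* Let $v(x)=\sqrt{1+|x|^2}$. Suppose that $\mathbb E[Z\mid Y]=Y$ and $\operatorname{Law}(Z)\preceq\mu_T$, and put $\delta=\mathbb Ev(Z)-\mathbb Ev(Y)$.

The random variable $v(Z)-v(Y)-\nabla v(Y)\cdot(Z-Y)$ is nonnegative and has mean $\delta$. On the event $\{|Y|\vee|Z|\le N\}$ it is at least $\kappa_N|Z-Y|^2$, for a constant $\kappa_N>0$. Off this event,
$$|Z-Y|\le4(|Y|-N/2)^++4(|Z|-N/2)^+.$$
Therefore
$$
\mathbb E|Z-Y|\le\omega(\delta):=\inf_{N>0}\Big\{\sqrt{\delta/\kappa_N}+8\int(|x|-N/2)^+\,\mu_T(dx)\Big\}.\tag{8}
$$
The function $\omega$ is nondecreasing, and $\omega(0)=\omega(0+)=0$.

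*Step 2: a time change.* The function $\theta(t)=\int v\,d\mu_t$ is nondecreasing. By Strassen's theorem and (8),
$$W_1(\mu_s,\mu_t)\le\omega(|\theta(t)-\theta(s)|).$$
So $\nu_{\theta(t)}:=\mu_t$ is well defined and uniformly $W_1$-continuous. It extends continuously to the compact set $I=\overline{\theta([0,T])}$.

The convex order can be tested on Lipschitz convex functions, so it passes to $W_1$-limits. Hence $(\nu_r)_{r\in I}$ increases in convex order, $\nu_r\preceq\mu_T$, and $\int v\,d\nu_r=r$.

*Step 3: selection.* Let $\Pi$ be the set of laws with marginals $(\nu_r)_{r\in I}$, and let $K\subset\Pi$ consist of the martingale laws. The set $K$ is defined by the conditions
$$
\mathbb E^P[G(X_{r_1},\dots,X_{r_k})(X_u-X_s)]=0,\qquad r_1,\dots,r_k\le s<u,\quad G\text{ bounded and continuous}.
$$
Each condition is closed, because the marginals are fixed and integrable. Any finitely many of them can be met: apply Strassen's theorem at the times involved, and take the other coordinates independent. By compactness of $\Pi$, the closed set $K$ is nonempty.

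The set $K$ is stable by the argument of Section 3, with $N_{r,s}=X_s-X_r$. By (8), $\mathbb E^P|X_s-X_r|\le\omega(|s-r|)$ for all $P\in K$, so (4) holds.

Theorem 3 now gives a Markov martingale $(Y_r)_{r\in I}$ with marginals $(\nu_r)$. Since $\theta$ is deterministic and nondecreasing, $(Y_{\theta(t)})_{t\in[0,T]}$ is a Markov martingale with marginals $(\mu_t)$. ∎
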